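\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\title[Dupin fronts and complete Dupin hypersurfaces]{%
  M\"unzner's restriction for Dupin wave fronts
  and complete Dupin hypersurfaces
}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{fact}[theorem]{Fact}
 \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
 \newtheorem{definition}[theorem]{Definition}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}

\begin{document}
\begin{abstract}
  We prove that a weakly complete proper Dupin wave front in a sphere
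  has $1$, $2$, $3$, $4$ or $6$ distinct curvature spheres, and that
  the same holds for a proper Dupin hypersurface embedded in Euclidean
  space as a closed subset. Thus the theorem of Thorbergsson on compact
  Dupin hypersurfaces persists both with singularities and for complete
  non-compact hypersurfaces. We also construct a compact proper Dupin
  front whose singularities cannot be removed by any Lie sphere
  transformation.
\end{abstract}
\maketitle

\section*{Introduction}

A hypersurface of a space form is called {\it proper Dupin} if the
number $g$ of its distinct principal curvatures is constant and each of
them is constant along its own curvature surfaces.
It is known that $g\in\{1,2,3,4,6\}$ for
\begin{itemize}
\item
isoparametric hypersurfaces of $S^{n+1}$, by M\"unzner \cite{Mu},
\item
compact proper Dupin hypersurfaces of $S^{n+1}$ or $\R^{n+1}$,
by Thorbergsson \cite{Th}.
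\end{itemize}
The possible multiplicities in the compact case were determined by
Grove-Halperin \cite{GH} and Stolz \cite{St}.
The restriction is a global phenomenon: Pinkall \cite{Pi} constructed
local examples with arbitrary $g$ and arbitrary multiplicities.

The Dupin condition is invariant under Lie sphere transformations
\cite{Pi}, and these create singularities. For this reason the local
theory is developed for Legendre submanifolds, that is, for
{\it wave fronts} (cf.\ \cite{Ce, CCJ}). The global theory rests on the
Morse theory of distance functions, and is stated for immersed
submanifolds (see the surveys \cite{Ce2, Ce3}, and \cite{Wi} for recent
work on tautness). Moreover, although complete embedded proper Dupin
hypersurfaces of $\R^{n+1}$ are taut \cite{Th}, and those with $g=2$
were classified by Cecil-Ryan \cite{CR1}, the proof of the restriction
on $g$ uses compactness. This leaves the following question, which to
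our knowledge has been open:
{\it Which values of $g$ occur for closed Dupin fronts, and for complete
non-compact Dupin hypersurfaces?}

We answer both parts. Throughout the paper $n\geq 2$, $M^n$ is
connected, homology has coefficients in $\Z_2$, and
$b(\cdot)=\dim H_*(\cdot)$. A front is {\it weakly complete} if the
metric induced by its Legendrian lift is complete; compact fronts are
examples (see Section \ref{sec:prelim} for the definitions).

\begin{introtheorem}\label{thm:front}
Let $f:M^n\to S^{n+1}$ be a weakly complete proper Dupin front with $g$
distinct curvature spheres. Then $g\in\{1,2,3,4,6\}$, and the cyclically
ordered multiplicities satisfy $m_{j+2}=m_j$. The Legendrian lift of $f$
is a covering of a compact embedded submanifold $\Lambda$ of
$T_1S^{n+1}$ with $b(\Lambda)=2g$. This submanifold is diffeomorphic to
a hypersurface which divides $S^{n+1}$ into two disc bundles.
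\end{introtheorem}

The proof only uses completeness of the individual curvature surfaces.
By conformal invariance, the theorem applies to compact fronts in every
space form. It does not apply directly to a complete hypersurface of
$\R^{n+1}$, whose curvature spheres might run together at infinity.
We show that they do not.

\begin{introtheorem}\label{thm:euclid}
Let $M^n\subset\R^{n+1}=S^{n+1}\setminus\{\infty\}$ be a non-compact
proper Dupin hypersurface, embedded as a closed subset. Then $M^n$ is
obtained from a parallel front of a compact embedded proper Dupin
hypersurface of $S^{n+1}$ by deleting the preimage of $\infty$.
This preimage is one point or one curvature surface.
In particular, $g\in\{1,2,3,4,6\}$.
\end{introtheorem}

There is no such restriction in hyperbolic space
(Remark \ref{rem:hyp}). Finally, one might hope to reduce Theorem
\ref{thm:front} to the theorem of Thorbergsson by removing the
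singularities with a Lie sphere transformation. This is impossible in
general.

\begin{introtheorem}\label{thm:example}
There exists a compact proper Dupin front in $S^7$ with $g=6$ which is
not Lie equivalent to any immersed hypersurface.
\end{introtheorem}

Section \ref{sec:prelim} contains the definitions and the results quoted
from the literature. In Section \ref{sec:front} we prove Theorem
\ref{thm:front} by a degree argument. In Section \ref{sec:euclid} we
compactify a complete hypersurface and prove Theorem \ref{thm:euclid}.
The example of Theorem \ref{thm:example} is given in Section
\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Front}
Let $S^{n+1}\subset\R^{n+2}$ be the unit sphere, with distance function
$d$. A {\it front} is a smooth map $f:M^n\to S^{n+1}$ together with a
map $\nu:M^n\to S^{n+1}$ such that $\inner{f}{\nu}=0$,
$\inner{df}{\nu}=0$, and the {\it Legendrian lift}
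$L=(f,\nu):M^n\to T_1S^{n+1}$ is an immersion.
(If $\nu$ exists only locally, pass to a double cover.)
Following \cite{MU}, we call $f$ {\it weakly complete} if the
{\it lift metric} $|df|^2+|d\nu|^2$ is complete.
The {\it parallel fronts}
\[
  f^t=(\cos t)f+(\sin t)\nu,\qquad \nu^t=-(\sin t)f+(\cos t)\nu
\]
all have the same lift metric. The curve $t\mapsto f^t(x)$ is the
{\it normal geodesic} of $x$. In the symbol $df^t$, the parameter $t$ is
always held fixed during differentiation.

A real number $\theta$ is a {\it focal angle} at $x$ of multiplicity
$m>0$ if $\dim\ker(df^\theta)_x=m$. The oriented sphere with center
$f^\theta(x)$ and signed radius $\theta$ is then a
{\it curvature sphere}; it depends only on $\theta$ modulo $\pi$.
Near any point, some $f^t$ is an immersion (cf.\ \cite{Pi, Ce}), and its
principal curvatures are the numbers $\cot(\theta-t)$. Hence there are
$n$ focal angles modulo $\pi$, counted with multiplicity. They vary
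continuously, and $T_xM^n$ is the direct sum of the corresponding
kernels. The map
\[
  \Psi(x,t)=f^t(x)
\]
is a local diffeomorphism wherever $t$ is not a focal angle at $x$.

\subsection{Dupin front, curvature surface}
Suppose that the number $g$ of distinct focal angles modulo $\pi$ is
constant. On the universal cover of $M^n$, the focal angles are then
smooth functions $\theta_j$ $(j\in\Z)$ with
\[
  \theta_j<\theta_{j+1},\qquad \theta_{j+g}=\theta_j+\pi .
\]
The distribution $E_j=\ker df^{\theta_j}$ is smooth, of constant rank
$m_j$. We have $E_{j+g}=E_j$ and $m_1+\dots+m_g=n$.

\begin{definition}
Such a front is called {\it proper Dupin} if $d\theta_j(E_j)=0$ for all
$j$.
\end{definition}

For immersions this is the usual notion, and it is preserved by
stereographic projection. By the Codazzi equation, the condition is
automatic when $m_j\geq2$. We set
\[
  c_j=f^{\theta_j},\qquad \xi_j=\nu^{\theta_j},\qquad
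  K_j=(c_j,\theta_j).
\]
Note that $c_{j+g}=-c_j$, and that $L$ is determined by $K_j$ and
$\xi_j$.

The next two lemmas involve a single index $j$. They only require that
$\theta_j$ have constant multiplicity and satisfy $d\theta_j(E_j)=0$.
For immersions they are classical (cf.\ \cite{CR1, CR2}).

\begin{lemma}\label{lem:leaf}
We have $\ker dc_j=\ker dK_j=E_j$, so $E_j$ is integrable.
Let $\F_j(x)$ be its leaf through $x$. The set
\[
  S_j(x)=\bigl\{\xi\in T_{c_j(x)}S^{n+1}\,;\,|\xi|=1,\
  \inner{dc_j}{\xi}=d\theta_j \text{ on } T_xM^n\bigr\}
\]
is a round $m_j$-sphere which depends only on the leaf, and
$\xi_j:\F_j(x)\to S_j(x)$ is a local isometry for the lift metric.
\end{lemma}

\begin{proof}
From $dc_j=df^{\theta_j}+\xi_j\,d\theta_j$ we get
\begin{equation}\label{eq:spacelike}
  \inner{dc_j}{\xi_j}=d\theta_j,\qquad
  |dc_j|^2-(d\theta_j)^2=|df^{\theta_j}|^2 .
\end{equation}
This gives the first assertion. It also shows that there is a unique
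$a\in dc_j(T_xM^n)$ with $\inner{dc_j}{a}=d\theta_j$, and that $|a|<1$.
Thus
\begin{equation}\label{eq:sphere}
  S_j(x)=\bigl\{a+\eta\,;\,\eta\in T_{c_j(x)}S^{n+1},\
  \eta\perp dc_j(T_xM^n),\ |\eta|^2=1-|a|^2\bigr\},
\end{equation}
which is an $m_j$-sphere containing $\xi_j(x)$. By the constant rank
theorem, $K_j$ and the image of $dK_j$ are constant along each leaf,
hence so is $S_j$. On $E_j$ we have $df^{\theta_j}=0$ and
$d\theta_j=0$, so the lift metric equals $|d\xi_j|^2$ there.
\end{proof}

The leaves are called {\it curvature surfaces}. If $f$ is weakly
complete, they are complete, so each leaf covers the whole sphere $S_j$,
whatever the singularities of $f$ may be. Weak completeness was used in
this way by Honda \cite{Ho} for the totally geodesic leaves of fronts of
constant curvature $1$.

\begin{lemma}\label{lem:quotient}
Suppose that $\xi_j$ is injective on each leaf, and that distinct leaves
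have distinct pairs $(K_j,S_j)$. Then the leaf space $F_j$ is a manifold
of dimension $n-m_j$, and $c_j$ induces an immersion of $F_j$.
The map $x\mapsto(\F_j(x),\xi_j(x))$ identifies $M^n$ with an open
subset of the sphere bundle
\[
  \{(\ell,\xi)\,;\,\ell\in F_j,\ \xi\in S_j(\ell)\},
\]
which is isomorphic to the unit normal bundle of this immersion.
\end{lemma}

\begin{proof}
The continuous map $(K_j,S_j)$ separates the leaves, so $F_j$ is
Hausdorff. In a small foliated chart, $K_j$ separates the plaques, so
each leaf meets the chart in at most one plaque. The spaces of plaques
therefore form an atlas of $F_j$. The rest follows from Lemma
\ref{lem:leaf} and \eqref{eq:sphere}.
\end{proof}

\subsection{Disc bundle, taut hypersurface}
We shall use the following three theorems; all are treated in
\cite{CR2}.

\begin{fact}[\cite{Mu}]\label{fact:Mu}
Suppose that a compact connected hypersurface $X^n$ divides $S^{n+1}$
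into two smooth disc bundles over compact manifolds, with fibers of
dimensions $m_\pm+1\geq2$. Then $\alpha=b(X^n)/2$ belongs to
$\{1,2,3,4,6\}$, and $2n=\alpha(m_++m_-)$.
\end{fact}

\begin{fact}[\cite{Th}]\label{fact:Th}
A proper Dupin hypersurface $M^n$ embedded in $\R^{n+1}$ as a closed
subset is taut. That is, $H_*(M^n\cap B)\to H_*(M^n)$ is injective for
every closed ball $B$ such that the squared distance from its center is
a Morse function on $M^n$.
\end{fact}

A compact connected hypersurface $X^n\subset S^{n+1}$ is {\it taut} if
every height function $\inner{p}{\cdot}$ which is a Morse function on
$X^n$ has exactly $b(X^n)$ critical points.

\begin{fact}[\cite{Oz}]\label{fact:Oz}
On a compact taut hypersurface of $S^{n+1}$, each component of the
critical set of a height function is a submanifold, whose dimension
equals the nullity of the Hessian at each of its points.
\end{fact}

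\section{Weakly complete Dupin fronts}\label{sec:front}

In this section, $f:M^n\to S^{n+1}$ is a proper Dupin front whose
curvature surfaces are complete in the lift metric. If $g=1$, Lemma
\ref{lem:leaf} shows that $f$ is a round sphere or a point, and Theorem
\ref{thm:front} is clear. So we assume $g\geq2$.

\subsection{Gallery}
We first arrange that the leaves are spheres.

\begin{lemma}\label{lem:reduce}
The universal cover $\tilde M^n$ covers a manifold to which $L$ and all
$\theta_j$ descend, and on which every map $\xi_j:\F_j(x)\to S_j(x)$ is
a diffeomorphism.
\end{lemma}

\begin{proof}
Let $G$ be the group of diffeomorphisms of $\tilde M^n$ which preserve
$L$ and all $\theta_j$. It acts by isometries of the lift metric.
Given $x$, choose $r>0$ so that $L$ is injective on the ball $B(x,3r)$.
If $\tau\in G$ and $\tau B(x,r)$ meets $B(x,r)$, then
$\tau B(x,r)\subset B(x,3r)$. So $\tau$ is the identity on $B(x,r)$,
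and hence everywhere. It follows that the orbits are closed and
discrete, that $\tilde M^n/G$ is a Hausdorff manifold, and that the
projection is a covering.

On $\tilde M^n$, each $\xi_j:\F_j(x)\to S_j(x)$ is a covering, hence a
diffeomorphism if $m_j\geq2$. If $m_j=1$, choose a unit vector field
spanning $E_j$, and let $\tau(x)$ be the result of flowing from $x$ for
a time equal to the length of $S_j(x)$. This time is smooth and constant
on leaves, so $\tau$ is a diffeomorphism. It preserves $K_j$ and
$\xi_j$, hence $L$. It therefore preserves the ordered set of focal
angles, and it fixes $\theta_j$. Thus $\tau\in G$, and $\xi_j$ is
bijective on each leaf in $\tilde M^n/G$.
\end{proof}

From now until the last paragraph of this section, we replace $M^n$ by
this quotient.

\begin{definition}
A {\it gallery} from $x$ is a sequence $y_{g+1}=x,\,y_g,\dots,y_1$ such
that $y_i\in\F_i(y_{i+1})$ for $i=1,\dots,g$. Its {\it end point} is
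$y_1$.
\end{definition}

The point of $\F_i(y)$ at which $\xi_i$ takes a given value
$\xi\in S_i(y)$ depends smoothly on $(y,\xi)$, since it is obtained by
lifting a path in $S_i(y)$. Hence the galleries from $x$ form an
iterated sphere bundle $\Gamma_x$, which is a closed $n$-manifold, and
the end point map $\Gamma_x\to M^n$ is smooth. These are the cycles of
Bott-Samelson \cite{BS}, which Thorbergsson \cite{Th} used as linking
cycles for distance functions. Here we compute their degree directly.

Since $K_i(y_i)=K_i(y_{i+1})$, the arcs
\[
  \gamma_i(t)=f^t(y_i),\qquad
  \theta_{i-1}(y_i)\leq t\leq\theta_i(y_i)\qquad(i=1,\dots,g)
\]
fit together, with their parameters, into a broken geodesic from
$c_0(y_1)$ to $c_g(x)$. At the vertex between $\gamma_i$ and
$\gamma_{i+1}$ the two velocities are $\xi_i(y_i)$ and
$\xi_i(y_{i+1})$. So there is a corner unless $y_i=y_{i+1}$.

\begin{proposition}\label{prop:onto}
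The end point map $\Gamma_x\to M^n$ is surjective. In particular, $M^n$
is compact.
\end{proposition}

\begin{proof}
Suppose $y_1=x$. Then $\gamma_2,\dots,\gamma_g$ form a path from
$c_1(x)$ to $c_g(x)$ of length $\theta_g(x)-\theta_1(x)<\pi$.
The normal geodesic of $x$ joins these points by an arc of the same
length, and this arc is the unique shortest path. So the two paths
coincide. This gives $y_2=\dots=y_g$ and $\xi_1(y_2)=\xi_1(y_1)$,
whence $y_2=y_1$. Thus the constant gallery is the only preimage of $x$.

Moving $y_i=\dots=y_1$ along $\F_i(x)$, with the other points fixed at
$x$, we see that the image of the differential at this gallery contains
$E_i$ for every $i$. So $x$ is a regular value with one preimage.
The map is proper and $M^n$ is connected, so its degree modulo $2$ is
defined and equals $1$.
\end{proof}

\begin{lemma}\label{lem:ineq}
For all $x,y\in M^n$ and $j\in\Z$,
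\begin{equation}\label{eq:ineq}
  \theta_{j+1}(y)-\theta_j(x)\leq d\bigl(c_j(x),c_{j+1}(y)\bigr).
\end{equation}
If $K_j(x)=K_j(y)$, then $y\in\F_j(x)$. Moreover, $L$ is injective.
\end{lemma}

\begin{proof}
After shifting the indices we may take $j=0$. Choose a gallery from $x$
with end point $y$. The arcs $\gamma_2,\dots,\gamma_g$ join $c_1(y)$ to
$c_g(x)=-c_0(x)$, so
\[
  \pi-d\bigl(c_0(x),c_1(y)\bigr)\leq\theta_0(x)+\pi-\theta_1(y).
\]
This is \eqref{eq:ineq}. If $K_0(x)=K_0(y)$, then
$\gamma_1,\dots,\gamma_g$ join antipodal points and have total length
$\pi$. There is no corner, so $y=y_g\in\F_g(x)=\F_0(x)$.

Now let $L(x)=L(y)$, and suppose $\theta_0(x)<\theta_0(y)$.
Pick $y'\in\F_0(y)$ different from $y$. Follow the common normal
geodesic of $x$ and $y$ from $t=\theta_0(x)$ to $t=\theta_0(y)$, and
then that of $y'$ up to $t=\theta_1(y')$. This path has a corner, so
its length $\theta_1(y')-\theta_0(x)$ exceeds $d(c_0(x),c_1(y'))$,
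contrary to \eqref{eq:ineq}. By symmetry, $\theta_0(x)=\theta_0(y)$.
Hence $K_0(x)=K_0(y)$ and $\xi_0(x)=\xi_0(y)$, and so $x=y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:front}}
Although all parallel fronts may be singular, we obtain an embedded
hypersurface by moving a variable distance along the normal geodesics.

\begin{proposition}\label{prop:discs}
For each $j$, put $\vartheta=(\theta_j+\theta_{j+1})/2$.
Then $x\mapsto f^{\vartheta(x)}(x)$ is an embedding, whose image divides
$S^{n+1}$ into two smooth disc bundles with fibers of dimensions
$m_j+1$ and $m_{j+1}+1$.
\end{proposition}

\begin{proof}
Take $j=0$. Suppose $f^s(x)=f^t(y)=p$, where
$\theta_0(x)\leq s\leq\theta_1(x)$ and
$\theta_0(y)\leq t\leq\theta_1(y)$. The path along the two normal
geodesics from $c_0(x)$ through $p$ to $c_1(y)$ has length
$s-t+\theta_1(y)-\theta_0(x)$. By \eqref{eq:ineq}, $s\geq t$.
Interchanging $x$ and $y$, we find that $s=t$ and that both of the
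resulting paths are minimizing.

If $x\neq y$, then $\nu^t(x)\neq\nu^t(y)$ because $L$ is injective.
So in each of the two paths, one arc has length zero.
Since $\theta_0<\theta_1$, this forces $t=\theta_i(x)=\theta_i(y)$ for
$i=0$ or $i=1$, and then $y\in\F_i(x)$ by Lemma \ref{lem:ineq}.
Consequently $\Psi$ embeds the open set $\{\theta_0<t<\theta_1\}$.
By Lemma \ref{lem:quotient}, $c_0$ and $c_1$ embed $F_0$ and $F_1$ as
disjoint compact submanifolds in the complement of its image.

Let $B_0=\Psi(\{\theta_0\leq t\leq\vartheta\})$ and
$B_1=\Psi(\{\vartheta\leq t\leq\theta_1\})$, and let $T_\delta$ be the
closed tube of radius $\delta$ around $c_1(F_1)$. The normal arcs which
make up $B_1$ meet $c_1(F_1)$ only at their ends. By \eqref{eq:sphere}
and compactness, they do so at angles bounded away from zero.
So, for all small $\delta$, each arc crosses $\partial T_\delta$
exactly once, transversally. The crossing point defines an injective
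local diffeomorphism $M^n\to\partial T_\delta$. It is onto, since $M^n$
is compact and $\partial T_\delta$ is connected. Therefore $B_1$ is
$T_\delta$ with a collar attached, and is diffeomorphic to the normal
disc bundle of $F_1$. The same holds for $B_0$. The union $B_0\cup B_1$
is open and compact, so it is all of $S^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:front}]
Put $\alpha=b(M^n)/2$. By Proposition \ref{prop:discs} and Fact
\ref{fact:Mu}, we have $\alpha\in\{1,2,3,4,6\}$ and
\[
  2n=\alpha(m_j+m_{j+1})\qquad\text{for every } j .
\]
Hence $m_{j+2}=m_j$. Summing over $j=1,\dots,g$ gives $2ng=2n\alpha$,
so $g=\alpha$. By Proposition \ref{prop:onto} and Lemma \ref{lem:ineq},
$L$ is an embedding onto a compact submanifold $\Lambda$.

Finally we return to the original manifold $M^n$. The covering
$\tilde M^n\to\Lambda$ of Lemma \ref{lem:reduce} factors through the
covering $\tilde M^n\to M^n$. Hence $L:M^n\to\Lambda$ is a covering.
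\end{proof}

\section{Complete Dupin hypersurfaces in Euclidean space}
\label{sec:euclid}

Let $M=M^n$ be as in Theorem \ref{thm:euclid}. If $g=1$, it is a
hyperplane, so we assume $g\geq2$. Choose the origin $o$ so that $|y|^2$
is a Morse function on $M$. Identify $\R^{n+1}$ with
$S^{n+1}\setminus\{\infty\}$ stereographically, with $o$ antipodal to
$\infty$. Let $\Omega_\pm$ be the components of $\R^{n+1}\setminus M$,
let $f:M\to S^{n+1}$ be the inclusion, and let $\nu$ point into
$\Omega_+$. We number the focal angles so that $\theta_0<0<\theta_1$.

\subsection{Compactification}
For $0<|t|<\pi$, let $D_t(x)$ be the open ball of $S^{n+1}$ with center
$f^t(x)$ and radius $|t|$. We call it {\it bounded} if its closure does
not contain $\infty$. In that case $x$ is a critical point of the
Euclidean distance from its Euclidean center. This critical point is
non-degenerate if $t$ is not a focal angle, and its index is the number
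of focal angles between $0$ and $t$, counted with multiplicity.
Approximating a closed ball from outside by balls with generic centers,
we obtain two consequences of Fact \ref{fact:Th}.
\begin{itemize}
\item[(T1)]
The intersection of $M$ with a closed Euclidean ball is connected or
empty.
\item[(T2)]
Suppose that $D_t(x)$ is bounded, that $t$ is not a focal angle at $x$,
and that there are $k$ focal angles between $0$ and $t$.
Then $H_k(M\cap U)\to H_k(M)$ is non-zero for every neighborhood $U$ of
the closure of $D_t(x)$.
\end{itemize}

\begin{lemma}\label{lem:balls}
For all $x\in M$, we have $D_{\theta_1}(x)\subset\Omega_+$ and
$D_{\theta_0}(x)\subset\Omega_-$.
\end{lemma}

\begin{proof}
If $\infty\in D_t(x)$ for some $t\in(0,\theta_1)$, then $D_{t-\pi}(x)$
is bounded, and (T2) gives $H_n(M)\neq0$. This is impossible, since $M$
is not compact. So all $D_t(x)$ with $0<t<\theta_1$ are bounded.
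The point $x$ is isolated in the intersection of $M$ with the closure of
such a ball, so by (T1) it is the only point of the intersection.
Letting $t\to\theta_1$ gives the first inclusion. The second is
symmetric.
\end{proof}

By Lemma \ref{lem:leaf}, each leaf of $E_j$ is an open subset of the
round sphere
\[
  \Sigma=\{(\cos\theta_j)c_j-(\sin\theta_j)\xi\,;\,\xi\in S_j\}.
\]
The leaf is complete in the Euclidean metric, so it equals
$\Sigma\setminus\{\infty\}$. In particular, Lemma \ref{lem:quotient}
applies for every $j$.

\begin{proposition}\label{prop:compact}
After replacing $\nu$ by $-\nu$ if necessary, $F_1$ is compact.
\end{proposition}

\begin{proof}
Let $k$ be the largest integer with $H_k(M)\neq0$. Since $g\geq2$, some
Euclidean principal curvature is non-zero, so $k\geq1$ by (T2).
By the Mayer-Vietoris sequence of $\R^{n+1}$, the map
\[
  H_k(M)\longrightarrow H_k(M\cup\Omega_-)\oplus H_k(M\cup\Omega_+)
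\]
is injective. By Lemma \ref{lem:balls}, the two inclusions are homotopic
along the normal geodesics to $c_0$ and $c_1$, which factor through
$F_0$ and $F_1$. So we may assume $H_k(F_1)\neq0$.

If all leaves of $E_1$ were compact, $M$ would be an $S^{m_1}$-bundle
over $F_1$. The Gysin sequence would then give non-zero homology of $M$
in a degree at least $k+m_1$. Hence some leaf $\F_1(x)$ is not compact.
Then $D_{\theta_1}(x)$ is a half-space, and $D_t(x)$ is bounded for
$\theta_1-\pi<t<0$. Applying (T2) with $t$ close to $\theta_1-\pi$, we
get $k\geq n-m_1=\dim F_1$. Thus the connected manifold $F_1$ has
non-zero homology in its top dimension, and so it is compact.
\end{proof}

Let $\hat M$ be the sphere bundle over $F_1$ in Lemma
\ref{lem:quotient}. It is a closed manifold which contains $M$ as a
dense open subset. We extend $f$ and $\nu$ to $\hat M$ by
\[
  f=(\cos\theta_1)c_1-(\sin\theta_1)\xi,\qquad
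  \nu=(\sin\theta_1)c_1+(\cos\theta_1)\xi .
\]
The extension is a front. Indeed, if $dL(v)=0$, then
$dc_1(v)=\xi\,d\theta_1(v)$. By \eqref{eq:spacelike}, $v$ is tangent to
a fiber; then $d\xi(v)=0$ gives $v=0$. We put
\[
  C=\hat M\setminus M=f^{-1}(\infty).
\]

On $\hat M$ we have $0<\theta_1<\pi$, and by density there is no focal
angle in $(0,\theta_1)$. Fix $\varepsilon$ with
$0<\varepsilon<\min\theta_1$. Then $f^\varepsilon$ is an immersion of
$\hat M$. Its ordered principal curvatures extend all the $\theta_j$ to
Lipschitz functions on $\hat M$, with $\theta_j\leq\theta_{j+1}$ and
$\theta_0\leq0$. Our task is to show that $\theta_j<\theta_{j+1}$ also
on $C$.

\subsection{The fiber at infinity}

\begin{lemma}\label{lem:convex}
The map $f^\varepsilon$ is an embedding of $\hat M$. The map $\nu$ is
injective on $C$, and $\nu(C)$ is the set of unit vectors of a closed
convex cone in $T_\infty S^{n+1}$. In particular, $C$ is homeomorphic to
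a closed disc, or $\nu(C)$ is a great sphere.
\end{lemma}

\begin{proof}
By continuity, $D_{\theta_1}(z)\subset\Omega_+$ for all $z\in\hat M$.
So, for $(z,t)$ in $A=\{0<t<\theta_1\}$, the point $f(z)$ is the unique
point of $M\cup\{\infty\}$ nearest to $f^t(z)$. Hence $f^t(z)$
determines $t$ and $L(z)$, and it determines $z$ if $z\in M$.
If $\Psi$ took the same value at two points of $A$, it would map
disjoint neighborhoods of them onto the same open set. This is
impossible because $M$ is dense. Thus $\Psi|_A$ is injective, and hence
so are $f^\varepsilon$ and $\nu|_C$.

The set $\Psi(A)$ is open, and its boundary in $\Omega_+$ lies in
$c_1(F_1)$, which has codimension at least two. Therefore $\Psi(A)$
contains the connected set $\Omega_+\setminus c_1(F_1)$.

We claim that $\nu(C)$ is the set of inner unit normals at $\infty$ of
the open half-spaces contained in $\Omega_+$. One inclusion is given by
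the half-spaces $D_{\theta_1}(z)$, $z\in C$. Conversely, let $v$ be such
a normal, and put $q=(\cos t)\infty+(\sin t)v$ for small $t>0$.
The unique point of $M\cup\{\infty\}$ nearest to $q$ is $\infty$.
Since $t<\min\theta_1$, we have $q\notin c_1(F_1)$. So $q=f^t(z)$ with
$L(z)=(\infty,v)$, and the claim follows.

Finally, a positive linear combination of two strict linear inequalities
implies one of the two. So the normals of the half-spaces in $\Omega_+$,
together with zero, form a convex cone. It is closed because $C$ is
compact.
\end{proof}

\begin{lemma}\label{lem:end}
We have $\theta_{-1}<0$ on $C$. Moreover, one of the following holds:
\begin{itemize}
\item[(i)] $C$ is a single point, at which $\theta_0<0$;
\item[(ii)] $\theta_0$ has multiplicity $m_0$ on all of $\hat M$, it
vanishes on $C$, and $C$ is a single leaf of $E_0$, mapped by $\nu$ onto
a great $m_0$-sphere.
\end{itemize}
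\end{lemma}

\begin{proof}
By Lemma \ref{lem:convex}, $b(C)\leq2$. By the duality
$H_*(\hat M,M)\cong H^{n-*}(C)$, the number $b(M)$ is finite.
By Fact \ref{fact:Th}, $|y|^2$ has exactly $b(M)$ critical points on
$M$. Take $R$ larger than all their norms, and put
\[
  W=M\cap\{|y|\leq R\},\qquad V=\hat M\setminus\operatorname{int}W .
\]
Then $V\setminus C\cong\partial W\times[0,\infty)$. As $R$ increases,
the sets $V$ decrease to $C$ and the inclusions between them are
homotopy equivalences. By continuity of \v{C}ech cohomology,
$b(V)=b(C)\leq2$.

For a compact manifold $N$, Poincar\'e-Lefschetz duality shows that the
image of $H_*(\partial N)\to H_*(N)$ has dimension $b(\partial N)/2$.
We apply this to $W$ and to $V$, which have the same boundary.
It follows that the image $I$ of $H_*(V\setminus C)\to H_*(M)$ satisfies
\[
  \dim I=\tfrac12\,b(\partial W)\leq b(V)\leq2 .
\]

Suppose that $\theta_{-1}(z)=0$ for some $z\in C$. Then $\theta_0(z)=0$.
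Also $g\geq3$, because $\theta_{1-g}=\theta_1-\pi<0$. Let $x\in M$ tend
to $z$ within the fiber of $\hat M\to F_1$. This fiber passes through
$\infty$, so $D_t(x)$ is bounded for $\theta_1-\pi<t<0$.
Take $t$ slightly below $\theta_0(x)$, or slightly below
$\theta_{-1}(x)$. In both cases $D_t(x)$ shrinks to $\infty$, so its
closure eventually lies in $\{|y|>R\}$. By (T2), $I$ contains non-zero
classes of degrees $m_0$ and $m_0+m_{-1}$. It also contains the class of
a point. This contradicts $\dim I\leq2$, and proves the first assertion.

Suppose that $\theta_0(z)<0$ at some $z\in C$. Then $f$ is an immersion
at $z$, so $z$ is isolated in $C$. The half-space $D_{\theta_0}(z)$ lies
in $\Omega_-$, so $-\nu(z)\notin\nu(C)$. By Lemma \ref{lem:convex},
$C=\{z\}$.

Otherwise $\theta_0=0$ on $C$. By the first assertion, $\theta_0$ has
constant multiplicity on $\hat M$, and $d\theta_0(E_0)=0$ by continuity.
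Since $K_0$ is constant on leaves, the leaf through a point of $C$ lies
in $C$. It is open in $C$, because $f$ has rank $n-m_0$ along it.
So $C$ is a closed $m_0$-manifold, and (ii) follows from Lemma
\ref{lem:convex}.
\end{proof}

\begin{lemma}\label{lem:betti}
We have $b(\hat M)=b(M)+b(C)$.
\end{lemma}

\begin{proof}
Since $H_*(\hat M,C)\cong H^{n-*}(M)$, it suffices to show that
$H_*(C)\to H_*(\hat M)$ is injective. This is clear in case (i).

In case (ii), $\Omega_+$ contains two opposite half-spaces. So
$\Omega_-$ contains no half-space, and $D_{\theta_0}(x)$ is bounded for
all $x\in M$. By (T1), its boundary meets $M$ in a connected set $Z$.
For $t=\theta_0(x)$, the map $f^t$ is constant on $Z$ and has rank
$n-m_0$ along the compact leaf $\F_0(x)\subset Z$. Hence $Z=\F_0(x)$.
By Lemma \ref{lem:balls}, $Z$ is the set of points of $M$ nearest to
$c_0(x)$. Also $c_0(x)\neq\infty=c_0(C)$. Therefore $c_0$ separates the
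leaves of $E_0$ on $\hat M$.

By Lemma \ref{lem:quotient}, $\hat M$ is the unit normal bundle of a
closed embedded submanifold of $S^{n+1}$, and $C$ is a fiber.
The top Stiefel-Whitney class of such a normal bundle vanishes
\cite[\S11]{MS}. By the Gysin sequence, the fiber is non-zero in
$H_{m_0}(\hat M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:euclid}}
For $p\in S^{n+1}$, set $h_p=\inner{p}{f^\varepsilon}$ on $\hat M$.
A point $z$ is critical for $h_p$ if and only if $p=f^t(z)$ for some
$t$. The nullity of the Hessian is then $\dim\ker(df^t)_z$.

\begin{proposition}\label{prop:taut}
The hypersurface $f^\varepsilon(\hat M)$ is taut.
\end{proposition}

\begin{proof}
The critical set of $h_o$ consists of $C$ and the $b(M)$ critical points
of $|y|^2$ on $M$. The latter are non-degenerate. On $C$ we have
$o=f^\pi$, so $C$ is a non-degenerate critical manifold by Lemma
\ref{lem:end}. In case (i), $h_o$ is therefore a Morse function with
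$b(M)+1$ critical points. In case (ii), $f^\varepsilon(C)$ is a round
sphere. Move $o$ slightly in a direction whose height function is not
constant on this sphere. Then $C$ is replaced by two non-degenerate
critical points. In both cases Lemma \ref{lem:betti} shows that some
$h_p$ is a Morse function with $b(\hat M)$ critical points.

The set of $p$ for which $h_p$ is not a Morse function is the compact
set $\bigcup_{j=1}^{2g}c_j(\hat M)$. It has $n$-dimensional Hausdorff
measure zero, since $c_j$ has constant rank less than $n$ on $M$, is
Lipschitz on $\hat M$, and $\dim C<n$. Hence its complement in $S^{n+1}$
is connected. The number of critical points of $h_p$ is locally constant
on this complement, so it always equals $b(\hat M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Suppose that, for some $z\in C$ and $t\in\R$, the set
$J=\{j\,;\,\theta_j(z)=t\}$ has at least two elements.
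Since $\theta_{-1}(z)<0<\theta_1(z)$, we have $\sin t\neq0$.
Put $q=f^t(z)$ and $k=\sum_{j\in J}m_j$. By Proposition \ref{prop:taut}
and Fact \ref{fact:Oz}, $z$ lies on a connected $k$-dimensional critical
manifold of $h_q$, along which the nullity is $k$. As $h_q$ is constant
on this manifold, we have $f^t=q$ on it.

Take $z'\neq z$ on this manifold, close to $z$. If $z'$ were in $C$,
then $f^t(z')=f^t(z)$ and $\sin t\neq0$ would give $\nu(z')=\nu(z)$,
contrary to Lemma \ref{lem:convex}. So $z'\in M$. But there $t$ can
equal only one $\theta_j(z')$, and $j\in J$ by continuity.
The nullity at $z'$ is then $m_j<k$, a contradiction.

Hence the $\theta_j$ are distinct on all of $\hat M$, and
$d\theta_j(E_j)=0$ by continuity. So $f^\varepsilon(\hat M)$ is a
compact embedded proper Dupin hypersurface with the same $g$ as $M$,
and $f$ is one of its parallel fronts. The description of
$f^{-1}(\infty)$ is Lemma \ref{lem:end}, and the restriction on $g$
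follows from Theorem \ref{thm:front}.
\end{proof}

\begin{remark}\label{rem:hyp}
Take one of the local examples of Pinkall \cite{Pi}, and intersect it
with a small open ball centered at one of its points. Regard this ball
as the Poincar\'e model of $H^{n+1}$. The result is a proper Dupin
hypersurface embedded in $H^{n+1}$ as a closed subset. So every $g$
occurs for complete hypersurfaces of hyperbolic spaces.
\end{remark}

\section{The case of $g=6$}\label{sec:example}

In this section we construct the front of Theorem \ref{thm:example}.

\subsection{Lie equivalence}
Equip $\R^{n+2}\oplus\R^2$ with the form
$\inner{y}{y'}-\inner{s}{s'}$ of signature $(n+2,2)$.
A point $(f,\nu)$ of $T_1S^{n+1}$ corresponds to the null plane spanned
by the vectors $k^t=(f^t,\cos t,\sin t)$, and a curvature sphere
corresponds to the line spanned by $k^{\theta_j}$. In this way
$\operatorname{O}(n+2,2)$ acts on $T_1S^{n+1}$ by {\it Lie sphere
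transformations}. These map fronts to fronts and curvature spheres to
curvature spheres, and they preserve the multiplicities and the proper
Dupin condition \cite{Pi, Ce}. Two fronts related in this way are called
{\it Lie equivalent}.

Put $P_\alpha=(0,-\sin\alpha,\cos\alpha)$. The product of $k^t$ and
$P_\alpha$ is $\sin(\alpha-t)$. Hence
\begin{equation}\label{eq:regular}
  f^\alpha\text{ is an immersion}\iff
  P_\alpha\text{ is orthogonal to no curvature sphere of }f .
\end{equation}
In particular, if $f$ is Lie equivalent to an immersion, then some
timelike vector is orthogonal to no curvature sphere of $f$.

\begin{example}[A front all of whose parallel fronts are singular]
\label{ex:cartan}
Regard $\R^5$ as the space of traceless symmetric $3\times3$ matrices
with the trace inner product. The Veronese surface is
\[
  \mathcal{V}=\Bigl\{\sqrt{3/2}\,\bigl(uu^{T}-\tfrac13I\bigr)\,;\,
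  u\in S^2\Bigr\}\subset S^4 .
\]
Its tubes are Cartan's isoparametric hypersurfaces (cf.\ \cite{CR2}).
So its unit normal bundle $N^3$ is a compact proper Dupin front with
$g=3$, $\theta_j=j\pi/3$ and $c_j(N^3)=(-1)^j\mathcal{V}$. Set
\[
  W_\alpha=\frac12\begin{pmatrix}
    \cos\alpha&\sin\alpha&0\\ \sin\alpha&-\cos\alpha&0\\ 0&0&0
  \end{pmatrix},\qquad
  Q_\alpha=(W_\alpha,\cos\alpha,\sin\alpha).
\]
Since $|W_\alpha|^2=1/2$, the vectors $Q_\alpha$ span a negative
definite plane $\Pi$. The product of $Q_\alpha$ and $k^{\theta_j}$ is
\[
  \inner{W_\alpha}{c_j}-\cos(\alpha-j\pi/3).
\]
On $N^3$, the first term takes every value in
$[-\sqrt{3/8},\sqrt{3/8}]$. For each $\alpha$ there is a $j$ with
$|\cos(\alpha-j\pi/3)|\leq1/2<\sqrt{3/8}$. So every vector of $\Pi$ is
orthogonal to some curvature sphere.

Now apply an element of $\operatorname{O}(5,2)$ which maps $\Pi$ to
$0\oplus\R^2$. We obtain a compact proper Dupin front
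$\varphi:N^3\to S^4$ with $g=3$. By \eqref{eq:regular}, no parallel
front of $\varphi$ is an immersion.
\end{example}

\subsection{Hopf lift}
Miyaoka-Ozawa \cite{MO} constructed compact Dupin hypersurfaces in $S^7$
as preimages of embedded ones under the Hopf map. We apply their
construction to $\varphi$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $h:S^7\to S^4$ be the Hopf map. Its fibers are great $3$-spheres,
namely the orbits of $\operatorname{Sp}(1)$. It doubles the lengths of
horizontal vectors, and maps horizontal geodesics to geodesics. Set
\[
  M^6=\{(x,p)\in N^3\times S^7\,;\,h(p)=\varphi(x)\},\qquad f(x,p)=p .
\]
The projection $\rho:M^6\to N^3$ is a principal
$\operatorname{Sp}(1)$-bundle. Let $\nu(x,p)$ be the horizontal unit
vector at $p$ whose image under $dh$ is twice the unit normal of
$\varphi$ at $x$. Then $\inner{df}{\nu}=0$ and
\[
  h\circ f^t=\varphi^{2t}\circ\rho .
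\]
Being equivariant, $f^t$ maps each fiber of $\rho$ diffeomorphically
onto a fiber of $h$. Hence $d\rho$ maps $\ker df^t$ isomorphically onto
$\ker d\varphi^{2t}$. It follows that $f$ is a front, that its focal
angles are the halves of those of $\varphi$, and that it is proper Dupin
with $g=6$. It also follows that no $f^t$ is an immersion.

Suppose that a timelike vector $(P',P'')\in\R^8\oplus\R^2$ is orthogonal
to no curvature sphere of $f$. Along a fiber of $\rho$, each focal angle
$\theta$ is constant, and $f^\theta$ runs through a great $3$-sphere.
So $\inner{P'}{f^\theta}$ vanishes somewhere on the fiber.
Consequently $\inner{P''}{(\cos\theta,\sin\theta)}\neq0$ for every focal
angle $\theta$ at every point. The vector $(0,P'')$ is a non-zero
multiple of some $P_\alpha$. By \eqref{eq:regular}, $f^\alpha$ is an
immersion, a contradiction. Hence $f$ is not Lie equivalent to an
immersion.
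\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
Bott, R., Samelson, H.:
Applications of the theory of Morse to symmetric spaces.
Amer. J. Math. {\bf 80}, 964--1029 (1958).

\bibitem{Ce}
Cecil, T. E.:
Lie Sphere Geometry. 2nd ed., Springer, New York (2008).

\bibitem{Ce2}
Cecil, T. E.:
Compact Dupin hypersurfaces. arXiv:2101.05316.

\bibitem{Ce3}
Cecil, T. E.:
Taut and Dupin submanifolds (updated version). arXiv:2609.12152.

\bibitem{CCJ}
Cecil, T. E., Chi, Q.-S., Jensen, G. R.:
Dupin hypersurfaces with four principal curvatures, II.
Geom. Dedicata {\bf 128}, 55--95 (2007).

\bibitem{CR1}
Cecil, T. E., Ryan, P. J.:
Focal sets, taut embeddings and the cyclides of Dupin.
Math. Ann. {\bf 236}, 177--190 (1978).

\bibitem{CR2}
Cecil, T. E., Ryan, P. J.:
Geometry of Hypersurfaces. Springer, New York (2015).

\bibitem{GH}
Grove, K., Halperin, S.:
Dupin hypersurfaces, group actions and the double mapping cylinder.
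J. Differential Geom. {\bf 26}, 429--459 (1987).

\bibitem{Ho}
Honda, A.:
Isometric immersions with singularities between space forms of the same
positive curvature. arXiv:1508.07223.

\bibitem{MS}
Milnor, J., Stasheff, J.:
Characteristic Classes. Princeton Univ. Press (1974).

\bibitem{MO}
Miyaoka, R., Ozawa, T.:
Construction of taut embeddings and Cecil-Ryan conjecture.
In: Geometry of Manifolds, 181--189, Academic Press (1989).

\bibitem{Mu}
M\"unzner, H. F.:
Isoparametrische Hyperfl\"achen in Sph\"aren II. \"Uber die Zerlegung
der Sph\"are in Ballb\"undel. Math. Ann. {\bf 256}, 215--232 (1981).

\bibitem{MU}
Murata, S., Umehara, M.:
Flat surfaces with singularities in Euclidean 3-space.
J. Differential Geom. {\bf 82}, 279--316 (2009).

\bibitem{Oz}
Ozawa, T.:
On critical sets of distance functions to a taut submanifold.
Math. Ann. {\bf 276}, 91--96 (1986).

\bibitem{Pi}
Pinkall, U.:
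Dupin hypersurfaces. Math. Ann. {\bf 270}, 427--440 (1985).

\bibitem{St}
Stolz, S.:
Multiplicities of Dupin hypersurfaces.
Invent. Math. {\bf 138}, 253--279 (1999).

\bibitem{Th}
Thorbergsson, G.:
Dupin hypersurfaces.
Bull. London Math. Soc. {\bf 15}, 493--498 (1983).

\bibitem{Wi}
Wiesendorf, S.:
Analyticity and tautness of smooth Dupin submanifolds. arXiv:2610.04679.

\end{thebibliography}
\end{document}
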